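\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Iterated $q$-integrals and two-one formulas]{Iterated very-well-poised $q$-integrals and two-one formulas for multiple zeta star values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-one formula has been extended in two separate directions. Hessami Pilehrood, Hessami Pilehrood and Zhao gave $q$-analogues for arbitrary indices, while Hirose and Sato derived the case $q=1$ from the translation invariance of iterated beta integrals. We prove a transformation of nonterminating iterated $q$-integrals of arbitrary length which has both results as limiting cases. In length one it is Bailey's four-term ${}_{10}\phi_9$ transformation. It yields a $q$-two-one formula for arbitrary rational summands, a $q$-analogue of the Hirose--Sato theorem, and an extension of that theorem at $q=1$ with twice as many branch points.
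\end{abstract}

\maketitle

\section{Introduction}

To a string ${\bf s}=(s_1,\ldots,s_m)$ of positive integers with $s_1\ge2$ one attaches the numbers
$$
\zeta^\star({\bf s})=\sum_{k_1\ge\cdots\ge k_m\ge1}\frac1{k_1^{s_1}\cdots k_m^{s_m}},\qquad
\zeta({\bf s})=\sum_{k_1>\cdots>k_m\ge1}\frac1{k_1^{s_1}\cdots k_m^{s_m}}.
$$
Euler's evaluation $\zeta^\star(2,1)=2\zeta(3)$ is the first case of the two-one formula
\begin{equation}\label{21}
\zeta^\star(\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1)=\sum_{{\bf p}=(2s_1+1)\circ\cdots\circ(2s_m+1)}2^{l({\bf p})}\zeta({\bf p}),
\end{equation}
in which $s_1\ge1$, $s_2,\ldots,s_m\ge0$, each $\circ$ stands for a comma or a plus, and $l({\bf p})$ is the length of ${\bf p}$. It was conjectured by Ohno and Zudilin \cite{OZ} and proved by Zhao \cite{Zh}.

Kh.~and T.~Hessami Pilehrood \cite{HP} found $q$-analogues of (\ref{21}) for all strings of twos and ones, and with Zhao \cite{HPZ} they extended these to all strings of positive integers. For $q=1$, generating functions were obtained in \cite{HP19}, and sums over odd integers were treated by Li and Yan \cite{LY}. The most general result for $q=1$ known to us is due to Hirose and Sato \cite[Theorem 28]{HS}. They consider iterated integrals of the forms $(x-z_{i-1})^{-\alpha_{i-1}}(x-z_i)^{\alpha_i-1}dx$ and show that, after normalization, these do not change when all $\alpha_i$ are shifted by the same number. Both (\ref{21}) and Zagier's formula for $\zeta(\{2\}^a,3,\{2\}^b)$ follow from the case $z_i=\pm1$.

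Our aim is to prove one $q$-identity that lies above both lines of work.

We fix $0<q<1$ and put $h=q^{1/2}$, $[x]_q=(1-q^x)/(1-q)$,
$$
(a)_\infty=\prod_{k\ge0}(1-aq^k),\qquad (a)_n=\frac{(a)_\infty}{(aq^n)_\infty},\qquad (a,b,\ldots)_n=(a)_n(b)_n\cdots.
$$
An expression $a/bc$ means $a/(bc)$. The function $\theta(a)=(a,q/a)_\infty$ satisfies $\theta(qa)=\theta(1/a)=-\theta(a)/a$. We use the Jackson integral without the customary factor $1-q$,
$$
\int_u^vf(x)\,d_qx=\sum_{k\ge0}q^k\bigl(vf(vq^k)-uf(uq^k)\bigr),
$$
and call $uq^k$, $vq^k$ its nodes. For $\ba=(a_1,a_2,a_3,a_4)\in(\CC^*)^4$ and $c,\xi\in\CC^*$, define
$$
w_{\ba}(x)=\prod_{j=1}^4\frac{(qx/a_j)_\infty}{(a_jx)_\infty},
$$
\begin{equation}\label{E}
E_{c,\xi}f(y)=\frac{(c^2)_\infty\,\theta(c\xi/y)}{cy\,(q)_\infty\,\theta(\xi/cy)}
\int_\xi^{cy}\frac{(qxy/c,\,qx/cy)_\infty}{(cxy,\,cx/y)_\infty}\,(1-x^2)f(x)\,d_qx.
\end{equation}
At the node $x=cyq^k$, the quotient $(c^2)_\infty/(cx/y)_\infty$ is read as $(c^2)_k$. This is a fractional $q$-integral, and we call $c$ its order. For $c=1/h$ it is a first order difference operator, for $c=1$ it is the identity, and
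\begin{equation}\label{Eh}
E_{h,\xi}f(y)=-\frac1\xi\int_\xi^{hy}(1-x^2)f(x)\,d_qx.
\end{equation}

Let $m\ge1$, let $t,c_1,\ldots,c_{m-1}\in\CC^*$ be arbitrary, and let $c_0=c_m=h$. Take quadruples $\ba_i=(a_{i1},a_{i2},a_{i3},a_{i4})$ with
\begin{equation}\label{bal}
c_i^2\,a_{i1}a_{i2}a_{i3}a_{i4}=q^2t^2,\qquad 0\le i\le m.
\end{equation}
We call them generic if the numbers $1$, $a_{ij}$, $1/a_{ij}$ lie in pairwise different cosets of the countable group $\mathcal G$ generated by $-1,h,t,c_1,\ldots,c_{m-1}$. Put $\xi_i=c_0c_1\cdots c_i/a_{01}$ and define the incomplete iterated integrals
$$
f_0=\frac1{w_{h\ba_0}},\qquad f_i=\frac{E_{c_i,\xi_{i-1}}(w_{\ba_i}f_{i-1})}{w_{c_i\ba_i}},\quad 1\le i\le m,
$$
and the normalized complete integral
\begin{equation}\label{B}
\mathcal B(\ba_0,\ldots,\ba_m)=\frac{\prod_{j=2}^4(q/a_{01}a_{0j},\,a_{m1}a_{mj})_\infty}{\xi_{m-1}\,\theta(a_{m1}/\xi_{m-1})}
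\int_{\xi_{m-1}}^{a_{m1}}(1-x^2)w_{\ba_m}(x)f_{m-1}(x)\,d_qx.
\end{equation}
A prime indicates that every $\ba_i$ is replaced by $\ba_i/t$ while the orders $c_i$ are kept. Thus $\xi_i'=t\xi_i$.

\begin{theorem}\label{T1}
Let $\ba_0,\ldots,\ba_m$ be generic quadruples satisfying (\ref{bal}). Then
\begin{equation}\label{main1}
E_{t,\xi_i}f_i=f_i'\cdot\prod_{j=2}^4\frac{(qt^2/a_{01}a_{0j})_\infty}{(q/a_{01}a_{0j})_\infty},\qquad 0\le i\le m,
\end{equation}
as meromorphic functions on $\CC$, and
\begin{equation}\label{main2}
\mathcal B(\ba_0,\ldots,\ba_m)=\mathcal B(\ba_0/t,\ldots,\ba_m/t).
\end{equation}
\end{theorem}

If all $c_i$ equal $h$, then by (\ref{Eh}), $\mathcal B$ is $(-1)^{m-1}h^{-m(m+1)/2}$ times
\begin{equation}\label{pure}
\frac{a_{01}^m\prod_{j=2}^4(q/a_{01}a_{0j},\,a_{m1}a_{mj})_\infty}{\theta(a_{01}a_{m1}/h^m)}
\int_{h^m/a_{01}}^{a_{m1}}\!\omega_m(x_m)\cdots\int_{h^2/a_{01}}^{hx_3}\!\omega_2(x_2)\int_{h/a_{01}}^{hx_2}\!\omega_1(x_1),
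\end{equation}
where $\omega_i(x)=(1-x^2)w_{\ba_i}(x)\,d_qx/w_{h\ba_{i-1}}(x)$. These series converge geometrically and generic quadruples are dense. So the invariance of (\ref{pure}) holds by continuity whenever no denominator vanishes. For $m=1$ it is Bailey's four-term transformation \cite[(III.39)]{GR}.

The next theorem comes from (\ref{main1}) when we restrict to the lattice $t\xi_iq^{\NN_0}$, use the operators of order $1/h$ and their inverses, and let $t\to0$.

Fix $A\in\CC^*$. To $R(X)=(\rho-uX)/(1-vX)$ we attach the lower triangular matrix $T_R$ with $T_R(k,k)=R(q^k)$ and
\begin{equation}\label{T}
T_R(k,l)=\frac{(u-\rho v)\,q^l(1-Aq^{2k})}{(1-vq^l)(1-vq^k)}\prod_{j=l+1}^{k-1}\frac{q^j(Aq^j-v)}{1-vq^j},\qquad k>l\ge0.
\end{equation}
Every rational function $R$ regular at $0$ is a product of such factors, and we let $T_R$ be the product of their matrices. (By Lemma \ref{L3}, it does not depend on the factorization.) Given numbers $b_j$ and rational functions $R_j$, put
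$$
U_k=(-1)^kq^{k(k-1)/2}(1-Aq^{2k})\frac{(A)_k}{(q)_k},
$$
$$
V(k_0,\ldots,k_m)=U_{k_m}\prod_{j=0}^m\frac{q^{k_j}}{(1-b_jq^{k_j})(1-Aq^{k_j}/b_j)}\prod_{j=1}^mT_{R_j}(k_{j-1},k_j).
$$

\begin{theorem}\label{T2}
Let $A,b_0,\ldots,b_m\in\CC^*$ with $A,b_j,A/b_j\notin q^{-\NN_0}$, and let $R_1,\ldots,R_m$ be rational functions without poles in $\{0\}\cup q^{\NN_0}$. Then
$$
\sum_{n_1\ge\cdots\ge n_m\ge0}\ \prod_{j=1}^m\frac{(b_{j-1},A/b_{j-1})_{n_j}}{(b_j,A/b_j)_{n_j+1}}\,q^{n_j}R_j(q^{n_j})
=\frac{(b_0,A/b_0)_\infty}{(q,A)_\infty}\sum_{k_0\ge\cdots\ge k_m\ge0}V(k_0,\ldots,k_m).
$$
\end{theorem}

When all $b_j$ are equal, the left-hand side is a star sum of rational functions of $q^{n_j}$. An entry $2$ corresponds to a constant $R_j$. Its matrix is scalar, so that $k_{j-1}=k_j$ and the depth drops, as in (\ref{21}). In particular, the theorem applies to
$$
\zeta_q^\star[{\bf s};z]=\sum_{\substack{k_1\ge\cdots\ge k_m\\ k_j\in z+\NN_0}}\ \prod_{j=1}^m\frac{q^{k_j}}{[k_j]_q^{s_j}},\qquad z>0,\quad{\bf s}\in\ZZ^m.
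$$
We shall see in Section 5 that the case $z=1$, ${\bf s}\in\NN^m$ gives the expansions of \cite{HPZ}. For strings of twos and ones, put
$$
\chi(z+l)=(-1)^lq^{l(l+1)/2}\,\frac{q^{z+l}}{1-q^{z+l}}\,\frac{(q^{2z})_l}{(q)_l}\,\frac{(q^z)_\infty^2}{(q,q^{2z})_\infty},\qquad l\in\NN_0.
$$

\begin{corollary}\label{C1}
Let $z>0$ and $m,s_1,\ldots,s_{m+1}\in\NN_0$. Then
$$
\zeta_q^\star[\{2\}^{s_1},1,\ldots,\{2\}^{s_m},1,\{2\}^{s_{m+1}};z]
=\sum_{\bf p}\sum_{\substack{k_1>\cdots>k_r\\ k_j\in z+\NN_0}}\chi(k_r)\,q^{k_1^2-k_r^2}\prod_{j=1}^r\frac{(1+q^{k_j})q^{(\widetilde p_j-1)k_j}}{[k_j]_q^{p_j}}.
$$
Here ${\bf p}=(2s_1+1)\circ\cdots\circ(2s_m+1)\circ(2s_{m+1})$ and $\widetilde{\bf p}=(s_1+1)\circ\cdots\circ(s_m+1)\circ s_{m+1}$ have their commas in the same places, and $r=l({\bf p})$.
\end{corollary}

The two main theorems of \cite{HP} are the case $z=1$. The case $z=1/2$ is a $q$-analogue of the two-one formula for the sums studied in \cite{LY}.

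The complete identity (\ref{main2}) gives a $q$-analogue of the theorem of Hirose and Sato.

\begin{corollary}\label{C2}
Let $u_i,v_i\in\CC^*$ for $0\le i\le m$, and $\eta_i(x)=\dfrac{(u_{i-1}x,\,qv_ix)_\infty}{(v_{i-1}x,\,u_ix)_\infty}\,d_qx$. As long as no denominator vanishes, the number
\begin{equation}\label{qHS}
\frac{(qv_0/u_0,\,u_m/v_m)_\infty}{\theta(u_0/v_m)}\int_{q/u_0}^{1/v_m}\eta_m(x_m)\cdots\int_{q/u_0}^{x_3}\eta_2(x_2)\int_{q/u_0}^{x_2}\eta_1(x_1)
\end{equation}
does not change when $u_0,\ldots,u_m$ are multiplied by a common factor.
\end{corollary}

For $v_i=1/z_i$ and $u_i=q^{\alpha_i}/z_i$, the coefficient of $\eta_i$ tends to $(1-x/z_{i-1})^{-\alpha_{i-1}}(1-x/z_i)^{\alpha_i-1}$ as $q\to1$, and the common factor is a shift of all $\alpha_i$. If we let $q\to1$ directly in (\ref{pure}), we get more.

\begin{corollary}\label{C3}
Let $\alpha_i+\beta_i=1+\delta$ for $0\le i\le m$. Let $\mu_0=-1$, $\mu_m=1$, and let $\mu_1,\ldots,\mu_{m-1}$, $\nu_0,\ldots,\nu_m$ be complex numbers outside $(-\infty,-1]\cup[1,\infty)$. Then, with principal branches,
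$$
\frac{(1+\nu_0)^{\alpha_0}(1-\nu_m)^{-\alpha_m}}{\Gamma(1-\alpha_0)\Gamma(\alpha_m)}
\int\limits_{-1<X_1<\cdots<X_m<1}\ \prod_{i=1}^m\frac{(1-\mu_iX_i)^{\alpha_i-1}(1-\nu_iX_i)^{\beta_i-1}}{(1-\mu_{i-1}X_i)^{\alpha_{i-1}}(1-\nu_{i-1}X_i)^{\beta_{i-1}}}\,dX_i
$$
does not change when $\delta$ is subtracted from all $\alpha_i$ and $\beta_i$, provided that $\operatorname{Re}\alpha_0<1$ and $\operatorname{Re}\alpha_m>0$ hold before and after the subtraction.
\end{corollary}

If all $\nu_i$ vanish, then the $\beta_i$ disappear and $\delta$ is arbitrary. This special case is the Hirose--Sato theorem for a segment. Their version with an endpoint at infinity is a limiting case (see the end of Section 5). We do not discuss other paths.

{\it Remark.} The idea of viewing (\ref{21}) as an invariance of iterated beta integrals belongs to \cite{HS}. The finite identities that we use are of a classical kind. The matrix $M$ below defines the well-poised Bailey pairs of Andrews \cite{An01}. Operators of this type are known as intertwiners for the Sklyanin algebra \cite{DS}, \cite{Za10}, and Bailey's transformation was used to prove a commutation relation in \cite{Za00}. The rules of Lemma \ref{L3} are of the type found in the Bailey chain and lattice \cite{AAB}, and Theorem \ref{T2} with all $R_j=1$ is a case of the transformation in \cite{An75}. The passage to nonterminating iterated integrals is made by Lemma \ref{L2}, which uses a contour integral similar to those of Askey and Roy \cite{AR} and Gasper \cite{Ga}.

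\section{Very-well-poised identities}

This section contains the two finite identities on which the paper rests. Put
$$
W_n(a;b_1,\ldots,b_r)=\sum_{k=0}^n\frac{1-aq^{2k}}{1-a}\,\frac{(a,b_1,\ldots,b_r,q^{-n})_k}{(q,aq/b_1,\ldots,aq/b_r,aq^{n+1})_k}\,q^k.
$$
Jackson's sum \cite[(II.22)]{GR} states that, for $bcde=a^2q^{n+1}$,
\begin{equation}\label{Jack}
W_n(a;b,c,d,e)=\frac{(aq,aq/bc,aq/bd,aq/cd)_n}{(aq/b,aq/c,aq/d,aq/bcd)_n}.
\end{equation}
Bailey's terminating transformation \cite[(III.28)]{GR} states that, for $bcdefg=a^3q^{n+2}$ and $\lambda=a^2q/bcd$,
\begin{equation}\label{Bail}
W_n(a;b,c,d,e,f,g)=\frac{(aq,aq/ef,\lambda q/e,\lambda q/f)_n}{(aq/e,aq/f,\lambda q/ef,\lambda q)_n}\,W_n(\lambda;\lambda b/a,\lambda c/a,\lambda d/a,e,f,g).
\end{equation}
We define lower triangular matrices, indexed by $n\ge k\ge0$, by
\begin{align*}
M(\gamma,A)_{n,k}&=\frac{(\gamma)_{n-k}(\gamma A)_{n+k}}{(q)_{n-k}(A)_{n+k+1}}\,(1-Aq^{2k})\gamma^k,\\
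N(A)_{n,k}&=M(\gamma,A)_{n,k}\prod_{j=1}^4\frac{(Aq/b_j)_n(b_j)_k}{(\gamma b_j)_n(Aq/b_j)_k}.
\end{align*}
The dependence of $N$ on $\gamma$ and $b_1,\ldots,b_4$ is not shown.

\begin{lemma}\label{L1}
The following identities of rational functions hold. If $e_1=A$ and $e_2e_3e_4=qA/\tau$, then
\begin{equation}\label{seed}
\sum_{k=0}^nM(\tau,A)_{n,k}\prod_{j=1}^4\frac{(e_j)_k}{(Aq/e_j)_k}=\prod_{j=1}^4\frac{(\tau e_j)_n}{(Aq/e_j)_n}.
\end{equation}
If $\gamma b_1b_2b_3b_4=q^2\tau A^2$, then
\begin{equation}\label{comm}
M(\tau,\gamma A)\,N(A)=N(\tau A)\,M(\tau,A).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Mk}
M(\tau,A)_{n,k}=\frac{(\tau,\tau A)_n}{(q,Aq)_n}\cdot\frac{1-Aq^{2k}}{1-A}\,\frac{(\tau Aq^n,q^{-n})_k}{(q^{1-n}/\tau,Aq^{n+1})_k}\,q^k.
\end{equation}
Hence the left-hand side of (\ref{seed}) is $\frac{(\tau,\tau A)_n}{(q,Aq)_n}W_n(A;e_2,e_3,e_4,\tau Aq^n)$, and (\ref{seed}) follows from (\ref{Jack}).

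For (\ref{comm}), note that
$$
M(\gamma,A)_{n+l,k+l}=\gamma^l\,\frac{(\gamma A)_{2l}}{(A)_{2l}}\,M(\gamma,Aq^{2l})_{n,k}.
$$
The same holds for $N$, with $b_j$ replaced by $b_jq^l$ on the right and with the further factor $\prod_j(b_j)_l/(\gamma b_j)_l$. This shift preserves the condition on the parameters and produces the same factor on both sides of (\ref{comm}). It therefore suffices to compare the entries $(n,0)$. By (\ref{Mk}), with $g=\gamma\tau Aq^n$, these are
\begin{gather*}
\frac{(\tau,\gamma\tau A)_n}{(q,\gamma Aq)_n}\,W_n(\gamma A;\gamma,Aq/b_1,\ldots,Aq/b_4,g),\\
\frac{(\gamma,\gamma\tau A)_n}{(q,\tau Aq)_n}\prod_{j=1}^4\frac{(\tau Aq/b_j)_n}{(\gamma b_j)_n}\cdot W_n(\tau A;\tau,b_1,\ldots,b_4,g).
\end{gather*}
Put $\lambda=\tau A^2q/b_1b_2=\gamma b_3b_4/q$ and $S=W_n(\lambda;\lambda/A,b_3,b_4,Aq/b_1,Aq/b_2,g)$. Two applications of (\ref{Bail}) give
\begin{gather*}
W_n(\tau A;\tau,b_1,b_2,b_3,b_4,g)=\frac{(\tau Aq,\tau Aq/b_3b_4,\gamma b_3,\gamma b_4)_n}{(\tau Aq/b_3,\tau Aq/b_4,\gamma,\lambda q)_n}\,S,\\
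S=\frac{(\lambda q,\tau,\gamma b_1,\gamma b_2)_n}{(\tau Aq/b_1,\tau Aq/b_2,\tau Aq/b_3b_4,\gamma Aq)_n}\,W_n(\gamma A;\gamma,Aq/b_1,\ldots,Aq/b_4,g).
\end{gather*}
Substituting the second formula in the first, we see that the two entries are equal.
\end{proof}

\section{Identities for iterated $q$-integrals}

Here we prove Theorem \ref{T1}. The two series in (\ref{E}), taken separately, in general have poles accumulating at $y=0$. The main point is that their difference is holomorphic at $0$ and interpolates the matrix $M$.

Let $\mathcal V(\xi)$ be the space of meromorphic functions on $\CC$ that are holomorphic at $0$ and on $\xi q^{\ZZ}$, and vanish at $\xi q^{-k}$ for all $k\ge1$.

\begin{lemma}\label{L2}
Let $f\in\mathcal V(\xi)$ and $\xi^2,c^2\xi^2\notin q^{\ZZ}$. Let $\Sigma$ be the set of all $y$ such that, for some $k\ge0$, either $cyq^k$ is a pole of $f$, or $c^2y^2q^k=1$, or $c\xi yq^k=1$. Then $E_{c,\xi}f$ is meromorphic on $\CC$ and holomorphic outside $\Sigma$, in particular at $0$. If $n\in\ZZ$ and $c\xi q^n\notin\Sigma$, then
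\begin{equation}\label{latt}
E_{c,\xi}f(c\xi q^n)=\frac{(\xi^2)_\infty}{(c^2\xi^2)_\infty}\sum_{k=0}^nM(c^2,\xi^2)_{n,k}\,f(\xi q^k),
\end{equation}
the sum being zero for $n<0$.
\end{lemma}

\begin{proof}
Near any $y\ne0$, all but finitely many terms of the Jackson series in (\ref{E}) are holomorphic and $O(q^k)$. So $E_{c,\xi}f$ is meromorphic on $\CC^*$.

The set $\Sigma$ is closed and discrete, and $0\notin\Sigma$. For $y\notin\Sigma$, the compact set $S_y=\{0\}\cup\xi q^{\NN_0}\cup cyq^{\NN_0}$ is disjoint from the set $O_y$ formed by the poles of $f(x)$ and the zeros of $(cxy)_\infty$. Cover $S_y$ by the interiors of finitely many disjoint closed discs that miss $O_y$, one of them centred at $0$, and integrate over their boundaries:
\begin{equation}\label{F}
F(y)=\frac1{2\pi i}\oint\frac{\theta(c^2\xi/x)}{\theta(\xi/x)}\,\frac{(qxy/c,\,qy/cx)_\infty}{(cxy,\,cy/x)_\infty}\,(1-x^2)f(x)\,\frac{dx}x.
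\end{equation}
The integrand is holomorphic outside $S_y\cup O_y$, because the zeros of $f$ cancel those of $(qx/\xi)_\infty$. The same discs serve for nearby values of $c$ and $y$. Hence $F$ is holomorphic in $(c,y)$ for $y\notin\Sigma$, including $y=0$.

The form under the integral sign is $\Theta(x)H(x)\,dx$, where $H$ is the integrand in (\ref{E}) and
$$
\Theta(x)=\frac{\theta(c^2\xi/x)\,\theta(cx/y)}{x\,\theta(\xi/x)\,\theta(cy/x)},\qquad \Theta(qx)=\Theta(x).
$$
Suppose that $y\ne0$ and that none of $c^2$, $c\xi/y$, $\xi/cy$ lies in $q^{\ZZ}$. The residues of $\Theta$ at $cyq^k$ and at $\xi q^k$ are $cyq^kC$ and $-\xi q^kC$, where
$$
C=\frac{\theta(c^2)\,\theta(c\xi/y)}{cy\,(q)_\infty^2\,\theta(\xi/cy)}.
$$
Both $\Theta$ and $H$ are uniformly bounded on suitable circles $|x|=\varepsilon q^k$, so the integrals over these circles tend to $0$. The residue theorem gives
\begin{equation}\label{FE}
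F(y)=C\int_\xi^{cy}H(x)\,d_qx=\frac{(q/c^2)_\infty}{(q)_\infty}\,E_{c,\xi}f(y).
\end{equation}
By continuity in $c$, the outer members of (\ref{FE}) are equal for $c^2\in q^{\ZZ}$ too. In particular, $F$ vanishes identically in $y$ when $c$ is a zero of $(q/c^2)_\infty$. These zeros are simple, so $F/(q/c^2)_\infty$ is still holomorphic in $(c,y)$. This proves that $E_{c,\xi}f(y)$ is holomorphic in $(c,y)$ for $y\notin\Sigma$.

For $y=c\xi q^n$, the integrand in (\ref{F}) becomes
$$
\frac{(c^2\xi/x)_n}{x\,(\xi/x)_{n+1}}\cdot\frac{(qx/c^2\xi,\,q^{n+1}\xi x)_\infty}{(qx/\xi,\,c^2q^n\xi x)_\infty}\,(1-x^2)f(x).
$$
The first factor is a rational function regular at $0$. If $n<0$, its poles are cancelled by $(qx/c^2\xi)_\infty$, and $F(y)=0$. If $n\ge0$, the only poles inside the contour are $\xi q^k$ with $0\le k\le n$. Since
$$
\frac{(c^2q^{-k})_n}{(q^{-k})_k}=c^{2k}\,\frac{(q/c^2)_k}{(q)_k}\,(c^2)_{n-k},
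$$
the residue at $\xi q^k$ is
$$
\frac{(q/c^2)_\infty}{(q)_\infty}\cdot\frac{(c^2)_{n-k}(\xi^2q^{n+k+1})_\infty}{(q)_{n-k}(c^2\xi^2q^{n+k})_\infty}\,(1-\xi^2q^{2k})c^{2k}f(\xi q^k).
$$
This gives (\ref{latt}) if $(q/c^2)_\infty\ne0$, and the remaining values of $c$ follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $f_0(x)=\prod_j(ha_{0j}x)_\infty/(hx/a_{0j})_\infty\in\mathcal V(\xi_0)$. We claim that $f_i\in\mathcal V(\xi_i)$ and that the poles of $f_i$ lie in the cosets
\begin{equation}\label{cosets}
\mathcal G,\qquad a_{0j}\mathcal G,\qquad a_{lj}^{\pm1}\mathcal G\quad(1\le l\le i).
\end{equation}
This follows by induction from Lemma \ref{L2}. Indeed, the set $\Sigma$ at step $i$ lies in the cosets (\ref{cosets}), whereas all lattices $\xi_lq^{\ZZ}$ lie in the different coset $a_{01}^{-1}\mathcal G$. For the same reason, $f_i'$ and $E_{t,\xi_i}f_i$ belong to $\mathcal V(t\xi_i)$.

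Thus both sides of (\ref{main1}) are meromorphic on $\CC$ and holomorphic at $0$. It is enough to compare them at the points $t\xi_iq^n$, $n\ge0$, which accumulate at $0$. Put $\tau=t^2$.

For $i=0$, let $A=\xi_0^2$ and $e_j=q/a_{01}a_{0j}$. Then $e_1=A$, $e_2e_3e_4=qA/\tau$, and
$$
f_0(\xi_0q^k)=\prod_{j=1}^4\frac{(Aq^{k+1}/e_j)_\infty}{(e_jq^k)_\infty},\qquad
f_0'(t\xi_0q^n)=\prod_{j=1}^4\frac{(Aq^{n+1}/e_j)_\infty}{(\tau e_jq^n)_\infty}.
$$
So (\ref{main1}) follows from (\ref{latt}) and (\ref{seed}).

For $i\ge1$, let $A=\xi_{i-1}^2$, $\gamma=c_i^2$ and $b_j=a_{ij}\xi_{i-1}$. By (\ref{bal}), $\gamma b_1b_2b_3b_4=q^2\tau A^2$. By (\ref{latt}), the sequence $f_i(\xi_iq^n)$ is obtained from the sequence $f_{i-1}(\xi_{i-1}q^k)$ by the matrix
$$
\frac{(A)_\infty}{(\gamma A)_\infty}\prod_{j=1}^4\frac{(\gamma b_j)_\infty}{(b_j)_\infty}\cdot N(A).
$$
For the primed functions, $A$ is replaced by $\tau A$, while $\gamma$ and $b_j$ stay the same. The operators $E_{t,\xi_{i-1}}$ and $E_{t,\xi_i}$ act on the lattices by
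$$
\frac{(A)_\infty}{(\tau A)_\infty}M(\tau,A)\qquad\text{and}\qquad\frac{(\gamma A)_\infty}{(\gamma\tau A)_\infty}M(\tau,\gamma A).
$$
Hence (\ref{comm}) carries (\ref{main1}) from $i-1$ to $i$, and (\ref{main1}) is proved.

To get (\ref{main2}), we take a residue in (\ref{main1}) with $i=m$. Write $a=a_{m1}$, $\xi=\xi_{m-1}$, and let $I$ be the integral in (\ref{B}). By (\ref{Eh}),
$$
f_m(x)=-\frac1\xi\prod_{j=1}^4\frac{(ha_{mj}x)_\infty}{(hx/a_{mj})_\infty}\int_\xi^{hx}(1-s^2)w_{\ba_m}(s)f_{m-1}(s)\,d_qs.
$$
The integrand has no pole in $a\mathcal G$. Therefore $f_m$ is holomorphic at $aq^k/h$ for $k\ge1$, and
\begin{equation}\label{res}
\lim_{x\to a/h}(1-hx/a)f_m(x)=-\frac{I}{\xi}\cdot\frac{(a^2)_\infty}{(q)_\infty}\prod_{j=2}^4\frac{(aa_{mj})_\infty}{(a/a_{mj})_\infty}.
\end{equation}
The same formula holds with primes. By genericity, the only term of the series for $E_{t,\xi_m}f_m(y)$ that can be singular at $y=a/ht$ comes from the node $x=ty$. It equals
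$$
\frac{\theta(t\xi_m/y)}{\theta(\xi_m/ty)}\,\frac{(qy^2)_\infty}{(qt^2y^2)_\infty}\,f_m(ty).
$$
Since $h\xi_m=q\xi$, the coefficient of $f_m(ty)$ takes the value $\frac{\theta(a'/\xi')\,(a'^2)_\infty}{\theta(a/\xi)\,(a^2)_\infty}$ at $y=a/ht$. Multiplying (\ref{main1}) by $1-hty/a$, letting $y\to a/ht$ and using (\ref{res}) on both sides, we obtain
$$
\frac{\theta(a'/\xi')}{\theta(a/\xi)}\,\frac I\xi\prod_{j=2}^4(aa_{mj})_\infty
=\frac{I'}{\xi'}\prod_{j=2}^4\frac{(a'a'_{mj},\,q/a'_{01}a'_{0j})_\infty}{(q/a_{01}a_{0j})_\infty}.
$$
This is (\ref{main2}).
\end{proof}

\section{Identities for multiple harmonic sums}

We now let $\tau=t^2\to0$ in Lemma \ref{L1}, which is the lattice form of (\ref{main1}), and obtain a finite version of Theorem \ref{T2}. Define a lower triangular matrix $P$ and a function $\pi_b$ by
$$
P_{n,k}=\frac1{(q)_{n-k}(A)_{n+k+1}},\qquad \pi_b(n)=(1-bq^n)(1-Aq^n/b).
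$$
All sequences are indexed by $\NN_0$ and are taken to vanish at $-1$.

\begin{lemma}\label{L3}
We have $PU=(1,0,0,\ldots)$. If $\beta=P\alpha$, then
\begin{align}
\sum_{k=0}^nP_{n,k}\frac{q^k\alpha_k}{\pi_b(k)}&=\frac1{(b,A/b)_{n+1}}\sum_{l=0}^n(b,A/b)_l\,q^l\beta_l,\label{two}\\
(PT_R\alpha)_n&=R(q^n)\beta_n.\label{one}
\end{align}
\end{lemma}

\begin{proof}
All assertions are rational in the parameters, which we may take in general position. If we describe a sequence $f$ by $\alpha_k=(1-Aq^{2k})\tau^kf_k$ and keep $\alpha$ fixed, then $M(\tau,A)f\to P\alpha$ as $\tau\to0$. The first assertion is thus the limit of (\ref{seed}) with $e_2=1/\tau$, $e_3e_4=qA$.

For a quadruple $\bu$, put
$$
(\Delta_{\bu}(A)f)_n=f_n\prod_{j=1}^4(1-u_jq^n)-f_{n-1}\prod_{j=1}^4(1-Aq^{n-1}/u_j).
$$
For $\gamma=1/q$ and $b_j=qu_j$, the matrix $N(A)$ is bidiagonal, and
$$
(N(A)f)_n=\frac{q^{-n}(1-A/q)}{(1-Aq^{2n-1})\prod_j(1-u_j)}\,(\Delta_{\bu}(A)f)_n.
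$$
Applying (\ref{comm}) to two quadruples $\bu$, $\bv$, each with product $\tau A^2/q$, we get
\begin{equation}\label{pair}
M(\tau,A)\,\Delta_{\bv}(A)^{-1}\Delta_{\bu}(A)=\Delta_{\bv}(\tau A)^{-1}\Delta_{\bu}(\tau A)\,M(\tau,A).
\end{equation}

First take $\bu=(u,A/u,d,\tau A/qd)$ and $\bv=(b,A/b,d,\tau A/qd)$. Then $\Delta_{\bv}(A)^{-1}\Delta_{\bu}(A)$ is multiplication by $\pi_u(k)/\pi_b(k)$. In $\Delta_{\bu}(\tau A)$ and $\Delta_{\bv}(\tau A)$, the last two entries produce a common diagonal factor on the left, which cancels. So the limit of (\ref{pair}) is
$$
P\,\frac{\pi_u}{\pi_b}=L_b^{-1}L_uP,\qquad (L_u\beta)_n=\pi_u(n)\beta_n-\beta_{n-1}.
$$
Subtract $P$ from both sides and note that $\pi_u(n)-\pi_b(n)$ is a nonzero constant times $q^n$. It follows that the left-hand side $y_n$ of (\ref{two}) satisfies $\pi_b(n)y_n-y_{n-1}=q^n\beta_n$. Multiplying by $(b,A/b)_n$ and summing, we get (\ref{two}).

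Next take $\bu=(u,\tau A/u,d,A/qd)$ and $\bv=(v,\tau A/v,d,A/qd)$. Now the two sides exchange their roles. The matrix $\Delta_{\bv}(\tau A)^{-1}\Delta_{\bu}(\tau A)$ is diagonal and tends to multiplication by $(1-uq^n)/(1-vq^n)$. In the coordinates $g_k=\tau^kf_k$, the matrix $\Delta_{\bv}(A)^{-1}\Delta_{\bu}(A)$ tends to $\Lambda_v^{-1}\Lambda_u$, where
$$
(\Lambda_ug)_k=(1-uq^k)g_k-q^{k-1}(Aq^{k-1}-u)g_{k-1}.
$$
The $l$th column $g$ of $\Lambda_v^{-1}\Lambda_u$ is given by
$$
g_l=\frac{1-uq^l}{1-vq^l},\qquad g_{l+1}=\frac{(u-v)q^l(1-Aq^{2l})}{(1-vq^l)(1-vq^{l+1})},\qquad
g_{k+1}=\frac{q^k(Aq^k-v)}{1-vq^{k+1}}\,g_k\quad(k>l).
$$
In the coordinates $\alpha_k=(1-Aq^{2k})g_k$, this is the matrix (\ref{T}) with $\rho=1$. So (\ref{one}) holds for $R=(1-uX)/(1-vX)$. It extends to all $\rho$ by linearity, and to all $R$ by multiplication.
\end{proof}

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, for every $n\ge0$,
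\begin{multline*}
\sum_{n\ge n_1\ge\cdots\ge n_m\ge0}\ \prod_{j=1}^m\frac{(b_{j-1},A/b_{j-1})_{n_j}}{(b_j,A/b_j)_{n_j+1}}\,q^{n_j}R_j(q^{n_j})\\
=\sum_{n\ge k_0\ge\cdots\ge k_m\ge0}\frac{(b_0,A/b_0)_{n+1}}{(q)_{n-k_0}(A)_{n+k_0+1}}\,V(k_0,\ldots,k_m).
\end{multline*}
\end{theorem}

\begin{proof}
By (\ref{two}) with $\alpha=U$, the matrix $P$ takes the sequence $q^kU_k/\pi_{b_m}(k)$ to $1/(b_m,A/b_m)_{n+1}$. For $j=m,m-1,\ldots,1$, apply (\ref{one}) with $R=R_j$ and then (\ref{two}) with $b=b_{j-1}$. Multiplication by $(b_0,A/b_0)_{n+1}$ gives the result.
\end{proof}

\section{Applications to $q$-zeta values and beta integrals}

It remains to deduce Theorem \ref{T2} and the three corollaries.

\begin{proof}[Proof of Theorem \ref{T2}]
For some constant $C$ we have $|U_k|\le C^{k+1}q^{k^2/2}$ and, by (\ref{T}), $|T_R(k,l)|\le C^{k+1}q^{(k^2-l^2)/2}$. An estimate of the latter form is inherited by products of triangular matrices. Hence, with a larger $C$, the sum of $|V(k_0,\ldots,k_m)|$ over $k_1,\ldots,k_m$ is at most $C^{k_0+1}q^{k_0^2/2}$. The coefficient of $V$ in Theorem \ref{T3} is uniformly bounded and tends to $(b_0,A/b_0)_\infty/(q,A)_\infty$ as $n\to\infty$. The summand on the left is $O(q^{n_1+\cdots+n_m})$. We conclude by dominated convergence.
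\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For any ${\bf s}\in\ZZ^m$, take $A=q^{2z}$, $b_j=q^z$ and $R_j(X)=q^z(1-q)^2R(X)^{2-s_j}$, where $R(X)=(1-q^zX)/(1-q)$. Shift all indices by $z$, so that they run over $z+\NN_0$. Theorem \ref{T2} becomes $\zeta_q^\star[{\bf s};z]=\sum_k\alpha^{\bf s}_k$, where
\begin{equation}\label{rec}
\alpha^\emptyset_k=\chi(k)(1+q^k)q^{-k},\qquad \alpha^{(s,{\bf s})}_k=\frac{q^k}{[k]_q^2}\,(T_{R^{2-s}}\alpha^{\bf s})_k.
\end{equation}
By (\ref{T}), for $k>l$,
\begin{equation}\label{TT}
T_R(k,l)=(1+q^k)[k]_q\,q^{k^2-k-l^2},\qquad T_{1/R}(k,l)=(-1)^{k-l}\,\frac{1+q^k}{[l]_q}\,q^{(k^2-k-l^2+l)/2}.
\end{equation}
Thus prefixing $2$ multiplies $\alpha_k$ by $q^k/[k]_q^2$, which adds $(2,1)$ to $(p_1,\widetilde p_1)$. Prefixing $1$ replaces $\alpha_k$ by
$$
\frac{q^k}{[k]_q}\,\alpha_k+\frac{1+q^k}{[k]_q}\sum_{l<k}q^{k^2-l^2}\alpha_l.
$$
The first term joins a new entry $1$ to ${\bf p}$ and $\widetilde{\bf p}$ by a plus, and the second joins it by a comma. The corollary follows by induction on the length of the string, starting from ${\bf p}=\widetilde{\bf p}=(0)$.
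\end{proof}

{\it Remark.} For $z=1$ we have $\chi(k)=(-1)^{k-1}q^{k(k+1)/2}$, and Corollary \ref{C1} with $s_{m+1}\ge1$ is \cite[Theorem 1.2]{HP}. The telescoping sum
$$
\sum_{l=1}^{k-1}(-1)^{l-1}(1+q^l)q^{-l(l+1)/2}=1+(-1)^kq^{-k(k-1)/2}
$$
gives $\alpha_k^{(1)}=(1+q^k)q^{k^2}/[k]_q$. Starting the induction from this sequence, we get \cite[Theorem 1.1]{HP}. With entries $s\ge3$ allowed, (\ref{rec}) and (\ref{TT}) are the recursive rules of \cite[Section 5]{HPZ} in matrix form.

\begin{proof}[Proof of Corollary \ref{C2}]
Let $t$ be arbitrary and $\varepsilon$ small. In (\ref{pure}) take
$$
\ba_i=\Bigl(\frac{h^iu_i}\varepsilon,\ \frac\varepsilon{h^iv_i},\ 1,\ \frac{qt^2v_i}{u_i}\Bigr),
$$
with the first two entries interchanged for $i=m$, and replace $x_i$ by $\varepsilon h^{-i}x_i$. Then the $i$th integral runs from $q^i/u_0$ to $x_{i+1}$, where $x_{m+1}=1/v_m$. As $\varepsilon\to0$, the forms $\varepsilon^{-1}h^i\omega_i$ tend to $\eta_i$ uniformly on the nodes, and the last two entries of $\ba_i$ leave no trace. By induction on $i$, the $i$th integrand in (\ref{qHS}) vanishes at $q^k/u_0$ for $1\le k<i$. So the lower limits $q^i/u_0$ and $q/u_0$ give the same value.

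The factor in front of the integral in (\ref{pure}), multiplied by $\varepsilon^m$, tends to
$$
\frac{u_0^m\,(qv_0/u_0,\,u_m/v_m)_\infty}{\theta(u_0/q^mv_m)}=(-1)^mq^{m(m+1)/2}\,v_m^m\,\frac{(qv_0/u_0,\,u_m/v_m)_\infty}{\theta(u_0/v_m)}.
$$
By Theorem \ref{T1}, the product of $v_m^m$ and (\ref{qHS}) is therefore invariant under $(u_i,v_i)\mapsto(u_i/t,tv_i)$. Rescaling the variables shows that it is also invariant under $(u_i,v_i)\mapsto(u_i/t,v_i/t)$. The composite of these maps is $(u_i,v_i)\mapsto(u_i/t^2,v_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Both expressions are holomorphic in the parameters on a connected domain. So we may assume that all parameters are real, that $\alpha_0,\alpha_0-\delta<0$, and that $\alpha_m,\alpha_m-\delta>1$. Choose $y_i,z_i$ with
$$
y_i+1/y_i=\tfrac52\mu_i,\qquad z_i+1/z_i=\tfrac52\nu_i,\qquad y_0=-2,\quad y_m=\tfrac12.
$$
Apart from $y_0$ and $y_m$, these numbers have moduli strictly between $1/2$ and $2$. In (\ref{pure}) take $t=q^{\delta/2}$ and
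$$
\ba_i=(q^{\alpha_i/2}y_i,\ q^{\alpha_i/2}/y_i,\ q^{\beta_i/2}z_i,\ q^{\beta_i/2}/z_i).
$$
Then (\ref{bal}) holds, and division by $t$ subtracts $\delta$ from all $\alpha_i,\beta_i$. We use the standard limit
\begin{equation}\label{lim}
\lim_{q\to1}\frac{(q^\lambda u)_\infty}{(q^\sigma u)_\infty}=(1-u)^{\sigma-\lambda},
\end{equation}
which is locally uniform for $u\in\CC\setminus[1,\infty)$.

The limits of the outer integral tend to $\mp1/2$. The convergence (\ref{lim}) is uniform on the nodes for all quotients in the $\omega_i$, with two exceptions:
$$
\frac{(-2q^{(1+\alpha_0)/2}x)_\infty}{(-2q^{(1-\alpha_0)/2}x)_\infty}\ \text{ in $\omega_1$ near $x=-\tfrac12$},\qquad
\frac{(2q^{1-\alpha_m/2}x)_\infty}{(2q^{\alpha_m/2}x)_\infty}\ \text{ in $\omega_m$ near $x=\tfrac12$}.
$$
At the nodes in question these two quotients lie in $[0,1]$, factor by factor, since $\alpha_0<0$ and $\alpha_m>1$. Thus $(1-q)^m$ times the integral in (\ref{pure}) is a Riemann sum of uniformly bounded functions that converge locally uniformly inside $(-1/2,1/2)^m$. It tends to the iterated integral of the limits. With $X=5x/(2+2x^2)$ we have
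$$
(1-y_ix)(1-x/y_i)=(1+x^2)(1-\mu_iX),\qquad \frac{1-x^2}{(1+x^2)^2}\,dx=\frac25\,dX,
$$
and similarly for $z_i,\nu_i$. The four exponents in each form add up to $-2$. So the limit is $(2/5)^m$ times the integral in the corollary. The same applies to the primed side.

Finally, consider the quotient of the factor in front of the integral in (\ref{pure}) by its primed version. The theta functions contribute $1$ in the limit, by (\ref{lim}) and $y_0y_m=-1$. The factors with $j=2$ contribute
$$
\frac{(q^{1-\alpha_0},q^{\alpha_m})_\infty}{(q^{1-\alpha_0+\delta},q^{\alpha_m-\delta})_\infty}\longrightarrow
\frac{\Gamma(1-\alpha_0+\delta)\Gamma(\alpha_m-\delta)}{\Gamma(1-\alpha_0)\Gamma(\alpha_m)},
$$
because $(1-q)^{1-s}(q)_\infty/(q^s)_\infty\to\Gamma(s)$. By (\ref{lim}), the factors with $j=3,4$ contribute $(1+\nu_0)^\delta(1-\nu_m)^{-\delta}$. Together they give the normalization in the statement.
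\end{proof}

{\it Remark.} In Corollary \ref{C3}, let $\mu_1=\cdots=\mu_{m-1}=\nu_m$ decrease to $-1$. Take real exponents as in the proof, such that the sequence $\alpha_0,\ldots,\alpha_{m-1},\beta_m$ increases by more than $1$ at each step. Then the integrands stay bounded and we may pass to the limit. In the variable $1/(1+X)$ we obtain an iterated beta integral that starts at infinity and has exponents $\beta_0,\ldots,\beta_{m-1},\alpha_m$. Since $1-\alpha_0=\beta_0-\delta$, the corollary says that its product with $\Gamma(\beta_0)/\Gamma(\alpha_m)$ is translation invariant. By analytic continuation this is the form of the Hirose--Sato theorem from which (\ref{21}) is derived in \cite{HS}.

\end{document}
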